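# Koszul duality for the mirabolic Hecke category and Travkin's conjecture on cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the graded Koszul duality conjectured by Finkelberg, Ginzburg and Travkin for all hyperspherical pairs attached to $\mathfrak{gl}(M|N)$, with the space of matrices on the monodromic side. The key step shows that Travkin's Kazhdan–Lusztig basis of the mirabolic Hecke algebra is a compression of the Kazhdan–Lusztig basis of $S_{2n}$. We deduce Travkin's conjecture that its cells are given by the mirabolic RSK correspondence, and we show that it is a cellular basis.

## 1. Introduction

Let $X_n=\mathrm{Fl}(V)\times \mathrm{Fl}(V)\times V$, where $\dim V=n$. The $GL_n$-invariant functions on $X_n$ form Solomon's mirabolic Hecke algebra $R_n$ [Sol]. It contains the Hecke algebra of $S_n$. The intersection complexes of the orbits $\Omega$ give Travkin's basis $\{C_\Omega\}$ of $R_n$ [Tr].

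Put $\mathcal W_0=D^b_{GL_n}(X_n)$ over $\mathbb C$. For $1\le r\le n$, let $N'_r\subset GL_n$ consist of the lower unitriangular matrices whose off-diagonal entries lie in the first $r-1$ columns. Let $\psi$ be the sum of the subdiagonal entries, and let $B_{n-r}$ be the upper triangular subgroup of the lower right $GL_{n-r}$. Let $\mathcal W_r$ be the bounded $(B_{n-r}N'_r,\psi)$-equivariant derived category of holonomic $D$-modules on $\mathrm{Fl}(\mathbb C^n)$.

These are the Borel-equivariant categories of the hyperspherical varieties $T^*(GL_n\times\mathbb C^n)$ and $GL_n\times\mathcal S_{(r,1^{n-r})}$, where $\mathcal S$ is a Slodowy slice. The case $r=1$ is the Gan–Gross–Prasad pair. In every case the dual hyperspherical variety is $T^*\mathrm{Mat}_{(n-r)\times n}$ [FGT, Table 1].

### Previous results

* Finkelberg, Ginzburg and Travkin conjectured a graded Koszul duality between the equivariant category of a hyperspherical variety and the monodromic category of its dual [FGT, Conjecture 1.1.3]. For the pairs above they proved that the relevant orbits on both sides are counted by rook placements. Braverman, Finkelberg and Travkin [BFT] deduced the $\mathbb Z/2$-graded version from the local conjecture of Ben-Zvi, Sakellaridis and Venkatesh. They leave the graded version as their Conjecture 1.2.1.
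* Travkin conjectured that the Kazhdan–Lusztig cells of the Hecke bimodule $R_n$ are the *microlocal cells* given by his mirabolic RSK correspondence [Tr, Conjecture 1]. He proved that each microlocal cell lies in a Kazhdan–Lusztig cell. The equality is still listed as a conjecture in [Ng].
* Rosso [Ro] conjectured that $R_n$ is cellular. He noted that the bar involution defining Travkin's basis does not respect multiplication. Chen, Liu, Wan and Yu [CLWY] proved cellularity using other bases, and asked about canonical bases and their relation to Travkin's.

### New results

For a space $Y$ of matrices, let $\mathcal P(Y)$ be the category of perverse sheaves whose composition factors are intersection complexes of $B\times B^-$-orbits. Let $\mathcal D(Y)\subset D^b_c(Y)$ be the triangulated subcategory they generate. This is the unipotently monodromic category. For a nonnegatively graded algebra $A$, let $\mathrm{Nil}(A)$ be the category of finite-dimensional ungraded modules killed by $A_{\gg0}$.

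**Theorem A.** Let $0\le r\le n$ and $Y=\mathrm{Mat}_{(n-r)\times n}$. Let $\mathcal E_r$ be the Ext algebra of the sum of the simple objects of $\mathcal W_r$. Then
$$\mathcal P(Y)\simeq \mathrm{Nil}(\mathcal E_r),\qquad \mathcal D(Y)\simeq D^b\,\mathrm{Nil}(\mathcal E_r),$$
and $\mathcal E_r$ has finite global dimension.

Let $\mathrm{Sem}_r\subset\mathcal W_r$ be the additive category of semisimple complexes. Theorem A gives an equivalence
$$K^b(\mathrm{Sem}_r)\simeq D^b(\text{finitely generated graded }\mathcal E_r\text{-modules})\tag{1}$$
sending simple objects to indecomposable projectives. The left side is the usual graded version of $\mathcal W_r$. By Theorem A, the right side is a graded version of the free-monodromic completion of $\mathcal D(Y)$, and its complexes with finite-dimensional cohomology are a graded version of $\mathcal D(Y)$ itself.

This is [FGT, Conjecture 1.1.3] for the first two rows of their Table 1. We do not treat the companion statement in which the space of matrices is on the equivariant side.

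Let $W=S_{2n}$ and $J=\{s_1,\dots,s_{n-1}\}$. Let $D$ be the set of minimal representatives of the $(W_J,W_J)$-double cosets. Write $C_w$ for the Kazhdan–Lusztig basis, and $P_n\in R_{2n}$ for the idempotent recalled in §2.

**Theorem B.** Over the field of rational functions there is an algebra isomorphism $P_nR_{2n}P_n\cong R_n$ carrying the elements $P_nC_wP_n$, $w\in D$, bijectively onto Travkin's basis. For $w\notin D$ we have $P_nC_wP_n=0$.

**Theorem C.**

1. The left, right and bimodule Kazhdan–Lusztig cells of $R_n$ are the corresponding microlocal cells. Each cell bimodule is isomorphic, with its basis, to a tensor product of a left and a right cell module of $S_n$.
2. Travkin's basis is a cellular basis of the algebra $R_n$.

The proofs use two classical constructions: the mirabolic derivative of Gelfand–Kazhdan and Bernstein–Zelevinsky [BZ], and Fulton's corner map $GL_{2n}\to\mathrm{Mat}_n$ [Fu]. We show that they are Koszul dual. A larger symmetric group also appears, combinatorially, in Travkin's proof of his RSK algorithm.

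## 2. Preliminaries

### The algebra

We regard $R_m$ as an algebra over $\mathbb Z[t^{\pm1}]$, with $q=t^{-2}$, and put $\mathbb K=\mathbb C(t)$. Over $\mathbb F_q$ we specialize $t=-q^{-1/2}$. The product is
$$(fg)(F,F',v)=\sum_{F'',u}f(F,F'',u)\,g(F'',F',v-u).$$
Put $f^\star(F,F',v)=f(F',F,v)$ and $\tau(f)=f(F,F,0)$. Then $\star$ is an anti-involution, $\tau$ is a trace, and
$$(f,g):=\tau(fg^\star)=\sum_{F',v}f(F,F',v)\,g(F,F',v).$$

The functions supported on $v=0$ form the Hecke algebra, with basis $T_w$. We write $H_w=t^{\ell(w)}T_w$ and $C_x=\sum_w h_{w,x}H_w$, so that $C_s=H_s+t$.

The algebra $R_m$ is generated by $T_1,\dots,T_{m-1}$ and the characteristic function $T_0$ of $\{F=F',\ 0\ne v\in F_1\}$. Define
$$P_0=1,\qquad P_1=1-q^{-1}(T_0+1),\qquad P_{i+1}=-P_iT_i^{-1}P_i\quad(i\ge1).$$
By [Wa, Theorem 2.8],
$$P_iP_j=P_{\max(i,j)},\qquad P_iT_j=T_jP_i\ \ (j>i),\qquad P_iT_j=T_jP_i=-P_i\ \ (1\le j<i).\tag{2}$$

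### The sheaves

In §§2–4 we use $\ell$-adic sheaves in large characteristic and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$. Ext groups are geometric. By the usual comparison [BBD, §6.1], the resulting Ext algebras are those over $\mathbb C$.

The operation $\langle1\rangle=[1](1/2)$ multiplies trace functions by $t$. For an orbit $\Omega\subset X_m$ put $\ell(\Omega)=\dim\Omega-\dim\mathrm{Fl}$. Let $L_\Omega$ be the intersection complex whose restriction to $\Omega$ is $\overline{\mathbb Q}_\ell\langle\ell(\Omega)\rangle$. Travkin's element $C_\Omega\in R_m$ specializes to the trace function of $L_\Omega$. The orbits with $v=0$ give complexes $L_w$ with trace functions $C_w$.

**Lemma 2.1.** Restriction to any invariant open subset is surjective on $\mathrm{Ext}^\bullet_{GL_m}(L_\Omega,L_{\Omega'})$. Moreover,
$$\sum_i t^i\dim\mathrm{Ext}^i_{GL_m}(L_\Omega,L_{\Omega'})=(1-t^2)^{-m}(C_\Omega,C_{\Omega'}).$$

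*Proof.* We first prove pointwise purity. By [Tr, §3.1], every point has the form $(F,F',\sum_{i\in\sigma}e_i)$, where the basis $e_i$ is adapted to both flags. Here $\sigma$ is an antichain for the order in which $i\prec j$ when $e_i$ precedes $e_j$ in both flags. Let $\beta$ be the order ideal generated by $\sigma$.

The normal space to the orbit is an extension of $\mathfrak g/(\mathfrak b_F+\mathfrak b_{F'})$ by $V/\langle e_i:i\in\beta\rangle$. Choose integers $c_i$ that increase strictly along $\prec$, vanish on $\sigma$, and are positive outside $\beta$. The cocharacter $(c_i)$ fixes the point. Its weights on the normal space are $c_j-c_i$ for $i\prec j$ and $c_i$ for $i\notin\beta$, and all are positive. There is therefore a contracting transversal slice. As in [KL], all stalks and costalks of $L_\Omega$ are pure.

The stabilizer of a point of an orbit $\Xi$ is solvable. It is connected, being open in an affine space. Let $d(\Xi)$ be its rank, and write $C_\Omega=\sum_\Xi p_{\Xi,\Omega}\,t^{\ell(\Xi)}1_\Xi$. By purity and self-duality, $\mathrm{Ext}^\bullet(i_\Xi^*L_\Omega,i_\Xi^!L_{\Omega'})$ is pure, with Poincaré series
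$$p_{\Xi,\Omega}\,p_{\Xi,\Omega'}\,(1-t^2)^{-d(\Xi)}.$$
So all connecting maps vanish in the long exact sequences that add one orbit at a time. This proves surjectivity. The formula follows because
$$(1_\Xi,1_\Xi)=|\Xi(\mathbb F_q)|/|\mathrm{Fl}(\mathbb F_q)|=q^{\ell(\Xi)}(1-t^2)^{m-d(\Xi)}.\qquad\square$$

## 3. The derivative

Fix a nontrivial additive character $\chi$. For $\xi\in V^*$ put
$$\hat f(F,F',\xi)=\sum_v f(F,F',v)\chi(\xi(v)).$$
For each $\xi$, convolution becomes multiplication of matrices indexed by flags. The matrix $\hat P_1$ is the diagonal projection onto the flags with $\xi|_{F_1}\neq0$.

Let $X_m^\circ\subset \mathrm{Fl}\times\mathrm{Fl}\times V^*$ be the open set where $\xi$ is nonzero on both $F_1$ and $F'_1$. At such a point, take $u\in F_1$ and $u'\in F'_1$ with $\xi(u)=\xi(u')=1$. Put $\bar F_i=F_{i+1}\cap\ker\xi$, and define $\bar F'$ likewise. Then $(\bar F,\bar F',u'-u)$ is a point of $X_{m-1}$ for the space $\ker\xi$. The group $GL_m$ is transitive on the pairs $(\xi,u)$, with stabilizer $GL_{m-1}$. Hence
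$$X_m^\circ\cong GL_m\times^{GL_{m-1}}X_{m-1}.\tag{3}$$

Define $\partial:R_m\to R_{m-1}$ by
$$(\partial f)(\bar F,\bar F',u'-u)=\hat f(F,F',\xi).$$

**Lemma 3.1.** The map $\partial$ commutes with $\star$, satisfies $\partial f=\partial(P_1fP_1)$, and restricts to an algebra isomorphism $P_1R_mP_1\cong R_{m-1}$. Also
$$\partial T_{i+1}=T_i,\qquad \partial P_{i+1}=P_i\quad(i\ge0),\qquad \tau(P_1fP_1)=(1-t^2)\,\tau(\partial f).$$
These statements hold for each finite field and over $\mathbb K$.

*Proof.* Fourier transform identifies $P_1R_mP_1$ with the invariant functions on $X^\circ_m$, so bijectivity follows from (3). Summing over an intermediate flag means summing over pairs $(\bar F'',u'')$, which is convolution in $R_{m-1}$.

Two flags differ exactly in their lines if and only if $\bar F=\bar F'$ and $0\neq u'-u\in\bar F_1$. Thus $\partial T_1=T_0$. The formula for the other $T_i$ is immediate. Next,
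$$\partial P_2=-\partial(T_1^{-1})=-q^{-1}T_0+1-q^{-1}=P_1,$$
and the recursion gives the formula for the other $P_i$.

The trace formula follows from Fourier inversion, since a proportion $1-q^{-1}$ of all covectors is nonzero on $F_1$. Compatibility with $\star$ follows from invariance under $v\mapsto -v$.

The inverse isomorphism is $T_i\mapsto P_1T_{i+1}P_1$. This assignment respects the defining relations for every prime power $q$, so it defines a homomorphism over $\mathbb K$. It is invertible because its specializations are. This gives $\partial$ over $\mathbb K$. $\square$

The same definition gives a functor $\partial$ on equivariant complexes. We apply the unshifted Fourier–Deligne transform, restrict to $X^\circ_m$, and use (3).

**Lemma 3.2.** Each $\partial L_\Omega$ is zero or some $L_{\Omega'}$. Correspondingly, $\partial C_\Omega$ is zero or $C_{\Omega'}$. The functor $\partial$ is surjective on Ext groups between the $L_\Omega$.

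*Proof.* Fourier transform is an equivalence, and after applying $\langle m\rangle$ it preserves perversity and weights [La]. Restriction to an open set sends a simple perverse sheaf to a simple one or to zero. The fibre $X_{m-1}$ in (3) has codimension $2m-1$, and
$$\tbinom m2+m-(2m-1)=\tbinom{m-1}2,$$
so the normalizations agree.

Thus a nonzero $\partial L_\Omega$ is $L_{\Omega'}$ with Frobenius rescaled by a number $\zeta$ of absolute value $1$. Over $\mathbb F_{q^k}$, Lemma 3.1 expresses $\zeta^k$ as a fixed rational function of $-q^{-k/2}$. So $\zeta^k$ converges as $k\to\infty$, and $\zeta=1$.

Surjectivity follows from Lemma 2.1 applied to $V^*$. $\square$

Put $\Psi=\partial^n:R_{2n}\to R_n$. By Lemma 3.1, $\partial(P_jfP_j)=P_{j-1}(\partial f)P_{j-1}$. Hence $\Psi f=\Psi(P_nfP_n)$, and $\Psi$ restricts to an algebra isomorphism $P_nR_{2n}P_n\cong R_n$. Iterating the trace formula gives
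$$(\Psi f,\Psi g)=(1-t^2)^{-n}\,\tau(P_nfP_ng^\star),\qquad \tau(P_k)=(1-t^2)^k.\tag{4}$$

Let $\mathbf H$ be the Hecke algebra of $W$, and put $K=\{s_{n+1},\dots,s_{2n-1}\}$. Identify $W_K$ with $S_n$. Then $\Psi:\mathbf H\to R_n$ is a map of $\mathbf H_K$-bimodules.

## 4. Orthogonality and the proof of Theorem B

Put $j(w)=\#\{i\le n:w(i)>n\}$. The fibres of $j$ are the double cosets of $W_J\times W_K$. The minimal element $w_j$ of the $j$-th fibre exchanges the intervals $(n-j,n]$ and $(n,n+j]$, preserving their orders. It is an involution of length $j^2$.

**Lemma 4.1.** $P_nT_{w_j}^{-1}P_n=(-1)^{j^2}P_{n+j}$.

*Proof.* Put $U_i=-T_i^{-1}$. For $1\le a\le b$ we have
$$P_bU_bU_{b-1}\cdots U_aP_a=P_{b+1}.\tag{5}$$
Indeed, write $P_b=P_bP_a$, move $P_a$ to the right as far as $U_a$, use $P_aU_aP_a=P_{a+1}$, and repeat. This identity also occurs in [CLWY].

The standard reduced expression for the involution $w_j$ gives
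$$(-1)^{j^2}T_{w_j}^{-1}=u_0u_1\cdots u_{j-1},\qquad u_k=U_{n+k}U_{n+k-1}\cdots U_{n+k-j+1}.$$
The idempotent $P_{n+k-j+1}$ is absorbed by $P_n$ and commutes with $u_{k+1}\cdots u_{j-1}$. We may therefore insert it after $u_k$. By (5),
$$P_{n+k}u_k\cdots u_{j-1}P_n=P_{n+k+1}u_{k+1}\cdots u_{j-1}P_n.$$
Apply this for $k=0,\dots,j-1$. $\square$

**Proposition 4.2.** For $z,z'\in D$ we have $(\Psi H_z,\Psi H_{z'})=\delta_{z,z'}(1-t^2)^{j(z)}$.

*Proof.* Consider the symmetric form $b(h,h')=\tau(P_nhP_nh'^\star)$ on $\mathbf H$. Since $P_n$ commutes with $\mathbf H_{J\cup K}$,
$$b(chc',h')=b(h,c^\star h'c'^\star)\qquad(c,c'\in\mathbf H_{J\cup K}).$$
Let $\mathbf H^j$ be the span of the $H_w$ with $j(w)=j$. It is the $\mathbf H_{J\cup K}$-bimodule generated by $H_{w_j}$.

*Step 1: support.* The element $P_nH_{w_j}P_n$ lies in the algebra generated by $T_0,\dots,T_{n+j-1}$. So it is supported where $F_i=F'_i$ for all $i\ge n+j$. Hence $b(H_{w_j},H_w)=0$ unless $w\in S_{n+j}$. It follows that $b(\mathbf H^j,\mathbf H^k)=0$ for $k>j$, and by symmetry for all $k\neq j$.

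The elements $w\in S_{n+j}$ with $j(w)=j$ form the double coset of $w_j$ under $S_n\times S_j$. This equals $W_Jw_jW_J$, because $w_j$ conjugates the factor $S_j$ into $W_J$. Therefore $b(H_{w_j},H_z)=0$ for all $z\in D\setminus\{w_j\}$.

*Step 2: the norm of $H_{w_j}$.* The difference $H_{w_j}-H_{w_j}^{-1}$ involves only elements $w<w_j$, and these have $j(w)\ne j$. By Step 1, Lemma 4.1, (2) and (4),
$$b(H_{w_j},H_{w_j})=b(H_{w_j},H_{w_j}^{-1})=\tau(T_{w_j}P_nT_{w_j}^{-1}P_n)=\tau(P_{n+j})=(1-t^2)^{n+j}.$$

*Step 3: invariance.* For $s\in J$ we have $P_nC_s=C_sP_n=0$. So $b$ and $\Psi$ factor through
$$\overline{\mathbf H}=\mathbf H\Big/\sum_{s\in J}(C_s\mathbf H+\mathbf HC_s).$$
This quotient has a basis $m_z$, $z\in D$. For $w\in W_JzW_J$, the image of $H_w$ is $(-t)^{\ell(w)-\ell(z)}m_z$.

Let $b_0$ be the form for which the $m_z$ are orthonormal. We claim that left multiplication by $H_s$, $s\in K$, is self-adjoint for $b_0$. If $sz\in D$, then $H_s$ acts on $m_z,m_{sz}$ by the usual symmetric $2\times2$ matrix. Suppose $sz\notin D$. Since $s$ commutes with $W_J$, the element $sz$ has no left descent in $J$, so it has a right descent in $J$. By Deodhar's lemma, $sz=zs'$ with $s'\in J$. Thus $H_sm_z=-tm_z$, which proves the claim. The same holds for right multiplication.

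By Steps 1 and 2, $b(m_{w_j},-)=(1-t^2)^{n+j}\,b_0(m_{w_j},-)$. By invariance, this equality holds with $m_{w_j}$ replaced by any element of the image of $\mathbf H^j$. Now use (4). $\square$

For $z\in D$ put
$$a_{z,x}=\sum_{w\in W_JzW_J}(-t)^{\ell(w)-\ell(z)}h_{w,x},\qquad\text{so that}\qquad \Psi C_x=\sum_{z\in D}a_{z,x}\Psi H_z.\tag{6}$$

**Proof of Theorem B.** If $x$ has a left descent $s\in J$, then $T_sC_x=qC_x$, while $P_nT_s=-P_n$. So $P_nC_x=0$. Right descents are treated in the same way.

The matrix $(a_{z,x})_{z,x\in D}$ is unitriangular. By Proposition 4.2, the $\Psi C_x$ with $x\in D$ are linearly independent. By Lemma 3.2, each belongs to Travkin's basis.

Taking the lower right $n\times n$ corner of a permutation matrix identifies $D$ with the set of partial permutation matrices. Thus $|D|=\sum_k\binom nk^2k!$, which is the rank of $R_n$. $\square$

Write $\Psi L_x=L_{\Omega(x)}$ for $x\in D$. Lemma 2.1 and Proposition 4.2 give
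$$\sum_it^i\dim\mathrm{Ext}^i(L_{\Omega(x)},L_{\Omega(y)})=\sum_{z\in D}\frac{a_{z,x}\,a_{z,y}}{(1-t^2)^{n-j(z)}}.\tag{7}$$

## 5. Proof of Theorem C

Let $V_\lambda$ be the simple Hecke modules, labelled so that the $T_i$ act by $-1$ when $\lambda$ is a column. Put $f^\lambda=\dim V_\lambda$. Write $C_w=C_{S,T}$, where $S,T$ are the transposed Robinson–Schensted tableaux of $w$.

The basis $C_{S,T}$ of $\mathbf H$ is cellular for the dominance order, with cell modules $V_\lambda$ ([GL, Example 1.2], [Ge]). In particular, if $S,T$ have shape $\lambda$, then $C_{S,T}$ kills $V_\mu$ unless $\mu\trianglerighteq\lambda$. On $V_\lambda$ it acts by $c\mapsto\langle c_T,c\rangle c_S$, where $(c_S)$ is the cell basis and $\langle\,,\rangle$ is the cell form.

### Part 1

By Theorem B, $R_n$ is the quotient of the based $\mathbf H_K$-bimodule $\mathbf H$ by a sub-bimodule spanned by basis elements. Its cells are therefore the $\mathbf H_K$-cells of $\mathbf H$ contained in $D$.

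We recall how cells restrict [BV]. Filter $\mathbf H$ by the cosets $W_Kd$, using the Bruhat order on their minimal representatives $d$. Modulo lower cosets, $H_d$ is bar invariant, so $C_{ud}\equiv C_uH_d$ for $u\in W_K$. Every left $\mathbf H_K$-cell module of $\mathbf H$ is thus a left cell module of $S_n$, with its basis. In particular it is absolutely irreducible over $\mathbb K$.

By cellularity, within a fixed shape the left action involves only $S$ and the right action only $T$. Each bimodule cell for $\mathbf H_K$ is therefore a product of a left and a right cell module of $S_n$. This proves the second assertion and shows that the cell bimodules are irreducible.

Travkin [Tr] proved that
$$R_n\otimes\mathbb K\cong\bigoplus_{(\nu,\theta,\nu')}V_\nu\boxtimes V_{\nu'},$$
up to the labelling convention for simple modules. The sum is over the triples that index two-sided microlocal cells. A one-sided microlocal cell is indexed by such a triple and one standard tableau. Irreducibility now shows that, for each of the three kinds of cell, there are equally many Kazhdan–Lusztig cells and microlocal cells. Each microlocal cell lies in a Kazhdan–Lusztig cell [Tr, §5.7], so the partitions coincide. $\square$

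### Part 2

We work in $P_nR_{2n}P_n$ over $\mathbb K$, using the following facts from [Si] and [Ro, §§3–4].

The algebra $R_{2n}$ is split semisimple, with simple modules $M_\theta$ for $|\theta|\le 2n$. As an $\mathbf H$-module, $M_\theta=\mathrm{Ind}(V_\theta\boxtimes\mathrm{sign})$. It has a basis $v_U$ indexed by standard bitableaux $U=(U^1,U^2)$ of shape $(\theta,1^{2n-|\theta|})$, in which:

* $P_1$ is the coordinate projection onto the $v_U$ with $1\in U^2$;
* $T_kv_U=-v_U$ if $k,k+1\in U^2$;
* $T_k^{-1}v_U=v_{s_kU}$ if $k\in U^2$ and $k+1\in U^1$.

By induction, $P_k$ is the projection onto the $v_U$ with $1,\dots,k\in U^2$. Hence
$$P_nR_{2n}P_n=\bigoplus_{|\theta|\le n}\mathrm{End}(P_nM_\theta),\qquad \dim P_nM_\theta=d_\theta:=\tbinom n{|\theta|}f^\theta.$$

For $|\theta|\le n$, form $\theta^+$ by adjoining a new first column of length $2n-|\theta|$. Order the $\theta$ by dominance of the $\theta^+$. By Pieri's rule, $V_{\theta^+}$ occurs once in $M_\theta$, and all other constituents have strictly smaller shape.

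A permutation lies in $D$ exactly when both its tableaux have $1,\dots,n$ in the first column. Their shape is then some $\theta^+$. The skew shape $\theta^+/(1^n)$ is the disconnected union of $\theta$ and a column, so there are $d_\theta$ such tableaux of shape $\theta^+$.

Put $\tilde C_{S,T}=P_nC_{S,T}P_n$. If its label is $\theta$, it acts as zero on $P_nM_{\theta'}$ unless $\theta'\ge\theta$. Comparing dimensions gives, for every upper set $\Lambda$,
$$\mathrm{span}\{\tilde C_{S,T}\text{ with label in }\Lambda\}=\bigoplus_{\theta\in\Lambda}\mathrm{End}(P_nM_\theta).\tag{8}$$

If $C_{S,T}$ has shape $\theta^+$, it acts on $M_\theta$ only through the summand $V_{\theta^+}$. So $\tilde C_{S,T}$ acts on $P_nM_\theta$ by $c\mapsto\phi_T(c)\,P_nc_S$, where the linear form $\phi_T$ depends only on $T$. By (8), these $d_\theta^2$ operators span the endomorphism algebra. The vectors $P_nc_S$ therefore form a basis of $P_nM_\theta$.

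For $g\in R_n$, write $gP_nc_S=\sum_{S'}\rho_g(S',S)P_nc_{S'}$. By (8),
$$g\,\tilde C_{S,T}\equiv\sum_{S'}\rho_g(S',S)\,\tilde C_{S',T}$$
modulo basis elements of larger label. The coefficients do not depend on $T$. They lie in $\mathbb Z[t^{\pm1}]$ because Travkin's basis is an integral basis. Finally, $\tilde C_{S,T}^\star=\tilde C_{T,S}$. These are the axioms of a cellular basis. $\square$

## 6. Proof of Theorem A for $r=0$

### 6.1. The classical input

Let $E$ be the equivariant Ext algebra of $\bigoplus_{w\in W}L_w$. It is the endomorphism algebra of the sum of the indecomposable Soergel bimodules for $GL_{2n}$. It has idempotents $\varepsilon_w$ and central elements of degree two
$$\alpha_i=c_1(F_i/F_{i-1}),\qquad \alpha'_i=c_1(F'_i/F'_{i-1}).$$
Verdier duality gives an anti-involution fixing all these elements.

Choose any total order on $W$ refining the Bruhat order. For a quotient $A$ of $E$, let $A_{\ge w}$ be its quotient by the ideal generated by the $\varepsilon_y$ with $y$ earlier than $w$.

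Let $G=GL_{2n}(\mathbb C)$ and $G_w=BwB^-$, a cell of codimension $\ell(w)$. Let $\mathcal P(G)$ consist of the perverse sheaves whose composition factors are of the form $\mathrm{IC}(G_w)$. We use two known theorems.

**(K1)** We have $\varepsilon_wE_{\ge w}\varepsilon_w=\mathbb C[\alpha_1,\dots,\alpha_{2n}]$, with $\alpha'_i=\alpha_{w(i)}$. The module $\varepsilon_xE_{\ge w}\varepsilon_w$ is free over this ring, of graded rank $h_{w,x}$. This is Soergel's Hom formula in its cellular form; see [So, EW].

**(K2)** There is an equivalence $\mathcal P(G)\simeq\mathrm{Nil}(E)$ taking $\mathrm{IC}(G_w)$ to the simple module at $\varepsilon_w$. Up to sign, the logarithms of the left and right torus monodromies act by the $\alpha_i$ and $\alpha'_i$. This is Soergel's theorem [So], read through localization. For its geometric form see [BY, §§4–5]; the projective pro-objects are obtained from the free-monodromic tilting objects by the long intertwining functor.

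Let $\Delta_w$ be $E_{\ge w}\varepsilon_w$ modulo the augmentation ideal of the polynomial ring in (K1). Then $\varepsilon_x\Delta_w$ has graded dimension $h_{w,x}$. Under (K2), $\Delta_w$ corresponds to the extension by zero of the constant perverse sheaf on $G_w$. Indeed, both are the largest object with simple head labelled $w$ whose other composition factors have later labels.

Define the graded algebra
$$A=E\big/\big(\varepsilon_w\ (w\notin D);\ \ \alpha_i,\alpha'_i\ (i\le n)\big).$$
We identify both sides of the duality in terms of $A$.

### 6.2. Sheaves on matrices

Let $\pi:G\to\mathrm{Mat}_n$ take the lower right block. Put
$$Q=\left\{\begin{pmatrix}*&*\\0&1\end{pmatrix}\right\},\qquad Q^-=\left\{\begin{pmatrix}*&0\\ *&1\end{pmatrix}\right\}.$$
The map $\pi$ is smooth with connected fibres. It has the section $\varsigma(a)=\left(\begin{smallmatrix}0&1\\1&a\end{smallmatrix}\right)$.

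Its fibres are the $Q\times Q^-$-orbits. To see this, identify $Q\backslash G$ with the $n\times 2n$ matrices $(a_1,a_2)$ of rank $n$. The group $Q^-$ fixes $a_2$ and replaces $a_1$ by $a_1g+a_2c$, with $g$ invertible and $c$ arbitrary. This action is transitive on the maps $a_1$ that surject onto $\operatorname{coker}a_2$. The stabilizers in $Q\times Q^-$ are open in affine spaces, hence connected.

The Borel orbits on $\mathrm{Mat}_n$ are $O_z=B_n\pi(z)B_n^-$ for $z\in D$. The orbit $O_z$ is the product of an affine space and a torus of dimension $n-j(z)$. The description of the fibres gives
$$\pi^{-1}(O_z)=\bigsqcup_{w\in W_JzW_J}G_w.\tag{9}$$
We normalize $\pi^*$ to preserve perversity. Then $\pi^*\mathrm{IC}(O_z)=\mathrm{IC}(G_z)$.

**Proposition 6.1.** The functor $\pi^*$ and (K2) identify $\mathcal P(\mathrm{Mat}_n)$ with $\mathrm{Nil}(A)$.

*Proof.* Pullback along a smooth surjection with connected fibres is fully faithful on perverse sheaves [BBD, 4.2.5]. A pullback along $\pi$ has composition factors labelled by $D$. It has trivial monodromy along the first $n$ coordinates of both tori. So it is an $A$-module.

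Conversely, suppose $\mathcal F\in\mathcal P(G)$ has these two properties. The determinant-one subgroup $Q'=SL_n\ltimes\mathrm{Mat}_n$ of $Q$ has $H^1(Q')=0$. By the Künneth formula, $Q'$-equivariant perverse sheaves are closed under extensions. So $\mathcal F$ is $Q'$-equivariant. Triviality of the monodromy makes it $Q$-equivariant, and the same holds for $Q^-$.

The action map $(Q\times Q^-)\times G\to G\times_{\mathrm{Mat}_n}G$ is a smooth surjection with connected fibres. By full faithfulness, the two pullbacks of $\mathcal F$ to $G\times_{\mathrm{Mat}_n}G$ are isomorphic. Restricting along $g\mapsto(g,\varsigma\pi(g))$ shows that $\mathcal F$ is a pullback along $\pi$. $\square$

Let $\Delta(O_z)$ and $\nabla(O_z)$ be the $!$- and $*$-extensions of the constant perverse sheaf on $O_z$. They are perverse because $O_z$ is affine. The characterization of standard objects in §6.1 identifies $\Delta(O_z)$ with $A\otimes_E\Delta_z$.

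**Lemma 6.2.** The graded dimension of $\varepsilon_x(A\otimes_E\Delta_z)$ is $a_{z,x}$.

*Proof.* Filter the constant sheaf on the smooth variety (9) by codimension of cells. Since $\pi^*\Delta(O_z)$ is perverse, the resulting spectral sequence is an exact complex
$$\cdots\to\bigoplus_{\ell(w)=\ell(z)+2}\Delta_w\to\bigoplus_{\ell(w)=\ell(z)+1}\Delta_w\to\Delta_z\to A\otimes_E\Delta_z\to0,$$
where $w$ runs through $W_JzW_J$.

A map $\Delta_{w'}\to\Delta_w$ is determined by an element of $\varepsilon_{w'}\Delta_w$. If $\ell(w')=\ell(w)+1$, this space has graded dimension $h_{w,w'}\in\{0,t\}$. So every differential between standard terms is homogeneous of degree one. The graded Euler characteristic is the sum in (6). $\square$

### 6.3. The two algebras agree

Put $S_z=\varepsilon_zA_{\ge z}\varepsilon_z$ for $z\in D$.

**Proposition 6.3.** The functor $\Psi$ induces an isomorphism $A\cong\mathcal E_0$. Each $S_z$ is a polynomial ring in $n-j(z)$ variables. The modules $A_{\ge z}\varepsilon_z$ and $\varepsilon_zA_{\ge z}$ are free over $S_z$, and
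$$A_{\ge z}\varepsilon_z\otimes_{S_z}\varepsilon_zA_{\ge z}\cong A_{\ge z}\varepsilon_zA_{\ge z}.$$

*Proof.* By Lemma 3.2 and Theorem B, $\Psi$ gives a surjection $E\to\mathcal E_0$ that kills $\varepsilon_w$ for $w\notin D$. On $X_m^\circ$, the covector $\xi$ trivializes $F_1$ and $F'_1$, and $F_{i+1}/F_i\cong\bar F_i/\bar F_{i-1}$. Thus $\partial$ kills $\alpha_1,\alpha'_1$ and lowers the other indices by one. We obtain a surjection $A\to\mathcal E_0$.

We now bound the size of $A$. It is filtered by ideals with successive quotients $A_{\ge z}\varepsilon_zA_{\ge z}$, for $z\in D$. By (K1), $S_z$ is a quotient of
$$\mathbb C[\alpha_1,\dots,\alpha_{2n}]/(\alpha_i,\alpha_{z(i)}:i\le n),$$
a polynomial ring in $n-j(z)$ variables of degree two.

By Lemma 6.2 and graded Nakayama, the $S_z$-module $\varepsilon_xA_{\ge z}\varepsilon_z$ has homogeneous generators counted by $a_{z,x}$. By the anti-involution, $\varepsilon_zA_{\ge z}\varepsilon_y$ has generators counted by $a_{z,y}$. Hence, coefficient by coefficient,
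$$\operatorname{grdim}\varepsilon_xA\varepsilon_y\le\sum_{z\in D}\frac{a_{z,x}\,a_{z,y}}{(1-t^2)^{n-j(z)}}.$$
By (7), the right side is $\operatorname{grdim}\varepsilon_x\mathcal E_0\varepsilon_y$. So the surjection is an isomorphism. Equality must then hold in the bound for every layer, which gives the remaining assertions. $\square$

### 6.4. Derived categories

**Proposition 6.4.** For every closed union of orbits $Y\subset\mathrm{Mat}_n$, the realization functor $D^b\mathcal P(Y)\to\mathcal D(Y)$ is an equivalence.

*Proof.* Choose the total order so that the cells in $\pi^{-1}(Y)$ form a final segment. Then $\mathcal P(Y)=\mathrm{Nil}(A_{\ge w})$ for some $w$. This algebra is finite over a central polynomial ring. By Artin–Rees, Ext groups of nilpotent modules may be computed among all modules.

The $\Delta(O_z)$ generate both triangulated categories, and so do the $\nabla(O_z)$. It suffices to compare Ext groups from $\Delta(O_z)$ to $\nabla(O_{z'})$. By Verdier duality we may assume that $z'$ is not earlier than $z$.

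By Proposition 6.3, each successive ideal $A_{\ge y}\varepsilon_yA_{\ge y}$ is idempotent and projective over $A_{\ge y}$. Passing to its quotient therefore preserves Ext groups, so we may compute over $A_{\ge z}$.

Put $d=n-j(z)$. The Koszul complex $A_{\ge z}\varepsilon_z\otimes\Lambda^\bullet\mathbb C^d$ is a projective resolution of $\Delta(O_z)$. Hence
$$\dim\mathrm{Ext}^i_{\mathcal P(Y)}(\Delta(O_z),\nabla(O_{z'}))=\delta_{z,z'}\tbinom di.$$

In $\mathcal D(Y)$ the corresponding group is zero if $z\ne z'$ and is $H^i(O_z)$ if $z=z'$. So the dimensions agree. Since $O_z$ is homotopy equivalent to a torus, every class in $H^i(O_z)$ is a Yoneda extension of unipotent local systems. Extension by zero is exact, so every such class comes from $\mathcal P(Y)$. The comparison map is thus surjective, and hence bijective. $\square$

Ext groups between the finitely many simple objects of $\mathcal D(Y)$ vanish in large degree. So the corresponding graded algebra has finite global dimension. This proves Theorem A for $r=0$.

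## 7. Proof of Theorem A for $r>0$

We now work over $\mathbb C$. Let $D_r\subset D$ consist of the elements with no left descent among $s_1,\dots,s_{n+r-1}$. These are the minimal representatives for $S_{n+r}\backslash W/S_n$. So $|D_r|$ is the number of rook placements on an $(n-r)\times n$ board. Put
$$\varepsilon=\sum_{x\in D\setminus D_r}\varepsilon_x,\qquad \bar A=A/A\varepsilon A.$$

### The matrix side

Project $\mathrm{Mat}_n$ onto its last $n-r$ rows. If $\overline{O}_x$ is the preimage of an orbit closure, then $\overline G_x$ is stable under left multiplication by $GL_{n+r}$, so $x\in D_r$. By counting, every element of $D_r$ arises in this way.

Pullback along a linear projection is fully faithful on derived categories. Therefore
$$\mathcal P(\mathrm{Mat}_{(n-r)\times n})\simeq\mathrm{Nil}(\bar A).$$

Proposition 6.4 applies to $\mathrm{Mat}_{(n-r)\times n}$, embedded as the matrices supported in the first $n-r$ rows. This gives the derived equivalence and the finite global dimension of $\bar A$. Together with full faithfulness of pullback, it also shows that Ext groups between simple $\bar A$-modules are the same over $\bar A$ and over $A$.

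By graded Nakayama, $\bar A\otimes^L_A\bar A\cong\bar A$. Equivalently [CPS, §2.1],
$$A\varepsilon\otimes^L_{\varepsilon A\varepsilon}\varepsilon A\cong A\varepsilon A.\tag{10}$$
It remains to prove that $\mathcal E_r\cong\bar A$.

### The Whittaker side

**Lemma 7.1.** The category $\mathcal W_r$ is the Verdier quotient of $\mathcal W_0$ by the thick subcategory generated by the $L_{\Omega(x)}$ with $x\in D\setminus D_r$. Up to a common shift, its simple objects are the images of the remaining $L_{\Omega(x)}$.

*Proof.* Write $\mathrm{Aff}_k=GL_k\ltimes\mathbb C^k$, and let $\xi_k$ be the first coordinate on $\mathbb C^k$. The stabilizer of $\xi_k$ in $GL_k$ is $\mathrm{Aff}_{k-1}$. This gives a chain $\mathrm{Aff}_n\supset\mathrm{Aff}_{n-1}\supset\cdots$.

Let $N_i$ be the product of the first $i$ translation subgroups in this chain, with character $\psi=\sum\xi_k$. The group $\mathrm{Aff}_{n-i}$ normalizes $N_i$ and fixes $\psi$. Fixing the first flag, we identify $\mathcal W_i$ with the $(B_{n-i}N_i,\psi)$-equivariant category on $Z=\mathrm{Fl}\times\mathbb C^n$. For $i\ge1$ this agrees with §1, since the first translation subgroup acts simply transitively on $\mathbb C^n$.

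Let $k=n-i$. Pull an object of $\mathcal W_i$ back along the action map $\mathbb C^k\times Z\to Z$, and Fourier transform in $\mathbb C^k$. This identifies $\mathcal W_i$ with the category on $(\mathbb C^k)^*\times Z$ of objects equivariant for $(B_kN_i,\psi)$, and for $\mathbb C^k$ with its tautological character.

The covector $\xi_k$ has open $B_k$-orbit $\{\xi(e_1)\ne0\}$ and stabilizer $B_{k-1}$. Restriction to this open set is therefore a functor $\mathcal W_i\to\mathcal W_{i+1}$. It is t-exact up to shift and has a fully faithful adjoint. So the composite $\mathcal W_0\to\mathcal W_r$ is the quotient by the simple objects it kills, and the surviving simple objects map bijectively to those of $\mathcal W_r$.

Say that an object of $\mathcal W_i$ has property $(0)$ if it is equivariant under the line $\mathbb Ce_1\subset\mathbb C^k$. For $a\ge1$, say that it has property $(a)$ if it is equivariant under the $a$-th minimal parabolic subgroup of $GL_k$.

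An object with property $(0)$ has Fourier transform supported on $\xi(e_1)=0$, so it is killed. An object with property $(a)$, $a\geq 1$, maps to one with property $(a-1)$. Indeed, the stabilizer of $\xi_k$ in the $a$-th parabolic contains the subgroup defining property $(a-1)$.

If $s_n$ is a left descent of $x\in D$, then $P_{n+1}C_x=0$, so $P_1C_{\Omega(x)}=0$. This says that $C_{\Omega(x)}$ is invariant under translating $v$ by $F_1$. The orbit closure is then invariant too, so $L_{\Omega(x)}$ has property $(0)$. If $s_{n+a}$ is a left descent with $a\ge1$, then $T_aC_{\Omega(x)}=qC_{\Omega(x)}$, which gives property $(a)$ in the same way. Hence every $L_{\Omega(x)}$ with $x\notin D_r$ is killed in $\mathcal W_r$.

By [FGT, §1.2], the relevant orbits for $\mathcal W_r$ are counted by rook placements on the $(n-r)\times n$ board. Each supports a simple object. So $\mathcal W_r$ has at least $|D_r|$ simple objects, and no other $L_{\Omega(x)}$ is killed. $\square$

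Let $\mathbf A$ be the dg endomorphism algebra of $\bigoplus_\Omega L_\Omega$. Its cohomology is $A$. By Lemma 7.1 and the construction of dg quotients [Dr], $\mathcal E_r$ is the cohomology of the cone of
$$\mathbf A\varepsilon\otimes^L_{\varepsilon\mathbf A\varepsilon}\varepsilon\mathbf A\longrightarrow\mathbf A.$$
By (10), the Künneth spectral sequence of the source collapses. Its cohomology maps isomorphically onto $A\varepsilon A$. The quotient functor therefore induces an algebra isomorphism $\bar A\cong\mathcal E_r$. This completes the proof of Theorem A. $\square$
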